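\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\be}{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The Cavender-Farris-Neyman Model with a Molecular Clock: Arbitrary Trees and Toric Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cavender-Farris-Neyman model with a molecular clock (CFN-MC) on an arbitrary rooted tree. We show that its toric ideal has a quadratic Gr\"obner basis with squarefree initial terms, and we determine the facets of its polytope. This removes the hypothesis that the tree is binary from results of Coons and Sullivant. They also proved that all binary trees with $n$ leaves give the same Hilbert series. We strengthen this by showing that the corresponding toric varieties are degenerations of a single variety, parametrized by the minors of a Hankel matrix. Finally, we prove that the variety of a binary tree is smoothable if and only if $n$ is odd or $n\le 6$.
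\end{abstract}

\section{Introduction}

A phylogenetic model assigns to a tree a family of probability distributions on the states observed at its leaves. The Cavender-Farris-Neyman (CFN) model is the symmetric model with two states. In Fourier coordinates it is a toric variety \cite{SS}, and for every tree its ideal has a quadratic Gr\"obner basis \cite{CP,SS}. Buczy\'nska and Wi\'sniewski \cite{BW} proved that the varieties of trivalent trees with a fixed number of leaves are deformation equivalent. Sturmfels and Xu \cite{SX} then obtained all of them as degenerations of one family of Cox rings.

The molecular clock requires all leaves to have the same distance from the root. The resulting CFN-MC model on a rooted tree $T$ has a toric ideal $I_T$, a projective variety $X_T$ and a polytope $R_T$. For \emph{binary} trees with $n$ leaves, Coons and Sullivant \cite{CS} found a quadratic Gr\"obner basis of $I_T$ with squarefree initial terms, and the facets of $R_T$. They showed that $R_T$ has $F_n$ vertices and normalized volume $E_{n-1}$, and that the Hilbert series depends only on $n$. Here $F_n$ is the Fibonacci number, with $F_0=F_1=1$, and $E_{n-1}$ is the Euler zig-zag number. Later work has treated the identifiability of the tree \cite{CH} and the numerator of the common Hilbert series \cite{CS2,PZ}, which is now known to be real-rooted \cite{Al}.

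To our knowledge, these results have not been extended to non-binary trees, and no analogue of the theorems of \cite{BW,SX} on deformations was known. We address both questions. Let $Y_n$ be the closure, in the Grassmannian $\Gr(\lfloor n/2\rfloor,n)$, of the set of row spaces of the matrices $(\mathrm{Id}\mid H)$, where $H$ is a complex Hankel matrix of size $\lfloor n/2\rfloor\times\lceil n/2\rceil$. We prove the following.

\begin{thm*}
Let $T$ be a rooted tree with $n\ge3$ leaves, not necessarily binary.
\begin{enumerate}
\item The ideal $I_T$ has a Gr\"obner basis of quadratic binomials with squarefree initial terms. (Theorem \ref{thm:gb})
\item The facets of $R_T$ other than the coordinate facets are in explicit bijection with the essential marked subtrees of $T$. (Theorem \ref{thm:facets})
\item The polytope $R_T$ has at most $F_n$ vertices, with equality exactly when $T$ is binary. Its normalized volume is at most $E_{n-1}$, and for $n\ge7$ equality holds exactly when $T$ is binary. (Theorem \ref{thm:ehrhart})
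\item If $T$ is binary, then $Y_n$ degenerates to $X_T$. Thus the varieties of all binary trees with $n$ leaves lie in the closure of one $\mathrm{PGL}$-orbit in the Hilbert scheme. (Theorem \ref{thm:degen})
\item If $T$ is binary, then $X_T$ is smoothable if and only if $n$ is odd or $n\le6$. (Theorem \ref{thm:smooth})
\end{enumerate}
\end{thm*}

Parts 4 and 5 are over $\C$. The proofs of parts 1 and 2 do not rely on \cite{CS}, while the other parts use the Hilbert function computed there. For odd $n$, the variety $Y_n$ is one of the smooth Fano varieties called odd biisotropic Grassmannians in \cite{Ku}. For the caterpillar tree, part 4 is close to Conca's work on Hankel minors \cite{Co}, and the case of the five-leaf caterpillar is noted in \cite{Mi}.

Sections 2 and 3 fix notation and describe the model on an arbitrary tree. Section 4 determines the facets, and Section 5 constructs the Gr\"obner basis. Section 6 compares the Ehrhart functions of different trees. Section 7 treats degenerations and smoothings.

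\section{Preliminaries on Trees}

In a \emph{rooted tree} $T$, every internal node, including the root, has at least two children. We write $\Int(T)$ for the set of internal nodes and $T_v$ for the subtree formed by $v$ and its descendants. The notation $w\lessdot v$ means that $w$ is a child of $v$.

\begin{definition}
Let $T^+$ be obtained from $T$ by attaching one more leaf above the root. Degrees are taken in $T^+$, so every internal node $v$ has a parent edge and $\deg v\ge3$. The node $v$ is \emph{binary} if $\deg v=3$, and $T$ is \emph{binary} if all its internal nodes are.
\end{definition}

An \emph{internal edge} joins two internal nodes. Every rooted tree arises from a binary tree on the same leaves by contracting internal edges.

\section{The CFN-MC Model}

Give each node a height $h_v$, with height $0$ at the leaves, and let the length of an edge be the difference of the heights of its ends. For a set $S$ of leaves, let $\epsilon_v\in\{0,1\}$ be the parity of the number of elements of $S$ in $T_v$. The Fourier coordinate indexed by $S$ is zero if $|S|$ is odd. If $|S|$ is even it is $e^{-2\alpha\ell}$, where $\alpha$ is the substitution rate and $\ell$ is the total length of the parent edges of the nodes with $\epsilon_v=1$ \cite[Section 3]{CS}. Define $x\in\N^{\Int(T)}$ by
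\[
\sum_{w\lessdot v}\epsilon_w=2x_v+\epsilon_v .
\]
Then $\ell=2\sum_v x_vh_v$. So the Fourier coordinate is the monomial $u^x$ in the parameters $u_v=e^{-4\alpha h_v}$.

\begin{definition}
The vector $x$ is the \emph{top-vector} of the even set $S$. Let $V_T$ be the set of all top-vectors and $R_T$ its convex hull. Over a field $\K$, let $A_T=\K[u_0u^x:x\in V_T]$, graded by the degree in $u_0$, and let $X_T=\Proj A_T$. The \emph{CFN-MC ideal} $I_T$ is the kernel of the map $\K[r_x:x\in V_T]\to A_T$ sending $r_x$ to $u_0u^x$.
\end{definition}

For binary trees this is the definition in \cite{CS}. For other trees, top-vectors need not be $0/1$ vectors.

Given any $x\in\N^{\Int(T)}$, put $\kappa_v(x)=1$ if $v$ is a leaf, and define recursively for internal $v$
\[
s_v(x)=\sum_{w\lessdot v}\kappa_w(x)-2x_v,\qquad
\kappa_v(x)=\begin{cases}1&\text{if } s_v(x)>0,\\0&\text{otherwise.}\end{cases}
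\]
The condition $\kappa_v=0$ extends the notion of a blocked node from \cite{CS}.

\begin{lemma}\label{lem:top}
For $x\in\N^{\Int(T)}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $x\in V_T$;
\item[(ii)] $T^+$ has an orientation in which each internal node $v$ has in-degree at least $2x_v+1$;
\item[(iii)] $s_v(x)\ge0$ for all $v\in\Int(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode an orientation by $c_v=1$ if the parent edge of $v$ points upward, and $c_v=0$ otherwise. The condition in (ii) reads $2x_v+c_v\le\sum_{w\lessdot v}c_w$. Taking $c=\epsilon$ shows that (i) implies (ii). Given (ii), induction from the leaves gives $s_v\ge c_v$ and $\kappa_v\ge c_v$, hence (iii). Given (iii), construct $\epsilon\le\kappa$ downward, starting with $0$ at the root. At $v$, assign $1$ to exactly $2x_v+\epsilon_v$ of the children with $\kappa_w=1$, and $0$ to the other children. The leaves assigned $1$ form an even set with top-vector $x$.
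\end{proof}

In particular, $V_T$ contains $0$ and all unit vectors $\be_v$, and it is closed under decreasing coordinates in $\N^{\Int(T)}$.

\section{The CFN-MC Polytope}

In this section we find the facets of $R_T$. The following objects replace the clusters of \cite{CS}.

\begin{definition}
Let $U$ be a nonempty connected set of internal nodes. For $v\in U$, let $b(v)$ be the number of edges of $T^+$ from $v$ to nodes outside $U$. A pair $(U,C)$ with $C\subseteq U$ is a \emph{marked subtree} if $b(v)$ is even and positive for all $v\in U\setminus C$. It is \emph{essential} if
\begin{enumerate}
\item[(E1)] when $|U|\ge2$, each node of $C$ has at least three neighbors in $U$;
\item[(E2)] when $U=C=\{v\}$, the degree of $v$ is odd;
\item[(E3)] no node of $C$ is adjacent to a binary node outside $U$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:facets}
The facets of $R_T$ are given, without repetition, by $x_v\ge0$ for $v\in\Int(T)$ and by
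\begin{equation}\label{eq:facet}
2\sum_{v\in C}x_v+\sum_{v\in U\setminus C}x_v\ \le\ \sum_{v\in C}b(v)+\sum_{v\in U\setminus C}\frac{b(v)}2-1
\end{equation}
for the essential marked subtrees $(U,C)$.
\end{thm}

\begin{example}
For a binary tree with at least three leaves, (\ref{eq:facet}) gives the inequalities of adjacent pairs and of clusters in \cite{CS}. Now let the root $\rho$ have three children $1,2,3$, each the parent of two leaves. Then (\ref{eq:facet}) gives $x_\rho\le1$, $x_i\le1$, $x_\rho+x_i+x_j\le2$ for $i\ne j$, and $2x_\rho+x_1+x_2+x_3\le3$.
\end{example}

We first treat a single node. Write $|y|$ for the sum of the entries of a vector $y$. For $D\ge3$, let $P_D$ be the convex hull of the points $(\xi,y)\in\N\times\{0,1\}^D$ with $2\xi+1\le|y|$.

\begin{lemma}\label{lem:local}
The polytope $P_D$ is defined by $\xi\ge0$, $y\in[0,1]^D$, and
\begin{align}
2\xi+1&\le|y|,\label{eq:H}\\
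\xi+1-|B|/2&\le\textstyle\sum_{e\notin B}y_e\qquad(\emptyset\ne B\subseteq\{1,\dots,D\},\ |B|\text{ even}).\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta_B(y)$ be the $\ell^1$-distance from $y$ to the indicator vector $1_B$. On the cube, (\ref{eq:P}) is equivalent to
\begin{equation}\label{eq:P2}
2\xi+2\le|y|+\delta_B(y),
\end{equation}
which holds at the points defining $P_D$.

Conversely, let $(\xi,y)$ satisfy the inequalities. It suffices to find $(\xi^*,y)\in P_D$ with $\xi^*\ge\xi$. The convex hull of the odd vertices of the cube is cut out of the cube by $\delta_B\ge1$ for all even $B$ \cite{Je}. If $y$ lies in it, take $\xi^*=(|y|-1)/2$. Otherwise $\delta_B(y)<1$ for some even $B$, which is nonempty by (\ref{eq:H}). Then $y$ is a convex combination of $1_B$, with weight $1-\delta_B(y)$, and its neighbors in the cube. Lifting each of these vertices with its largest allowed $\xi$ gives a point at which (\ref{eq:P2}) is an equality.
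\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facets}]
The polytope is full-dimensional, and the inequalities $x_v\ge0$ define facets. For a marked subtree, put $g_v=b(v)-2x_v$ on $C$ and $g_v=b(v)/2-x_v$ on $U\setminus C$. Then (\ref{eq:facet}) reads $\sum_Ug_v\ge1$.

\emph{Step 1: every marked subtree gives a valid inequality.} Take $x\in V_T$ and an orientation as in Lemma \ref{lem:top}. Let $i_v$ count the edges inside $U$ that point to $v$. Then $1-g_v\le i_v$. This follows from (\ref{eq:H}) if $v\in C$, and otherwise from (\ref{eq:P}) with $B$ the set of edges at $v$ leaving $U$. Now use $\sum_Ui_v=|U|-1$. Summing instead over a component $U'$ of $U\setminus\{v\}$ shows that $\sum_{w\in U'}g_w\ge0$ is also valid.

\emph{Step 2: these inequalities and $x\ge0$ define $R_T$.} Let a real vector $x$ satisfy them. Working upward, define a vector $y^v$ indexed by the edges at each internal node $v$. On the edge $e$ to a child $w$, put $y^v_e=1$ if $w$ is a leaf and $y^v_e=1-y^w_e$ otherwise. On the parent edge, use the least value for which $(x_v,y^v)\in P_{\deg v}$.

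Suppose that such a value always exists. Write each $(x_v,y^v)$ as the mean of a random lattice point of $P_{\deg v}$, whose second component records the edges pointing to $v$. The two ends of an internal edge give its direction the same distribution. So these random points can be coupled along the tree, and $x\in R_T$ by Lemma \ref{lem:top}.

Suppose instead that the process first fails at $\rho$. Put $y^\rho=1$ on the parent edge, and choose an inequality (\ref{eq:H}) or (\ref{eq:P}) that is violated at $\rho$. At each internal node $v$ below $\rho$ where $y^v$ is positive on the parent edge, choose a tight inequality (\ref{eq:H}) or (\ref{eq:P}) involving that edge. Always choose (\ref{eq:H}) if possible. Whenever (\ref{eq:P}) is chosen, comparing (\ref{eq:P2}) with (\ref{eq:H}) gives $\delta_B(y^v)<1$, so $y^v_e<1$ for all $e\notin B$.

Build $U$ downward from $\rho$ by including a child of $v\in U$ when the edge $e$ to it occurs in the inequality chosen at $v$ and $y_e^v<1$. Let $C$ consist of the nodes of $U$ where (\ref{eq:H}) was chosen. At $v\in C$, all edges leaving $U$ have $y^v_e=1$. At $v\in U\setminus C$, the edges leaving $U$ are exactly those in $B$. Thus $(U,C)$ is a marked subtree, and the inequality chosen at $v$ reads
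\[
1-g_v\le\sum_{e\text{ at }v\text{ inside }U}y^v_e .
\]
It fails at $\rho$ and is an equality elsewhere. The right sides sum to $|U|-1$, so $\sum_Ug_v<1$, a contradiction.

\emph{Step 3: inessential marked subtrees give no facets.} If (E2) fails, then (\ref{eq:facet}) is never tight, by parity. If (E3) fails at a binary node $w\notin U$, then (\ref{eq:facet}) is the sum of $x_w\ge0$ and the inequality of $(U\cup\{w\},C)$. Suppose that (E1) fails at $v$. Put $b=b(v)\ge1$, and let $G_j$ be the sum of the $g_w$ over the $j$th component $U_j$ of $U\setminus\{v\}$. There are one or two components. Recall that $2x_v+1\le\deg v$ on $V_T$.
\begin{itemize}
\item If $b$ is even, (\ref{eq:facet}) is the sum of $b/2-x_v\ge0$ and the inequality of $(U,C\setminus\{v\})$.
\item If $b$ is odd and there is one component, it is the sum of $b-2x_v\ge1$ and $G_1\ge0$.
\item If $b$ is odd and there are two, it is the sum of the inequalities $(b+1)/2-x_v+G_j\ge1$ of the marked subtrees $(U_j\cup\{v\},C\cap U_j)$.
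\end{itemize}
In each case (\ref{eq:facet}) is a sum of two valid inequalities with independent linear parts, so it does not define a facet.

\emph{Step 4: essential marked subtrees give facets.} Call an orientation of the edges inside $U$ \emph{good} if $i_v\le1$ on $U\setminus C$ and $i_v+b(v)$ is odd on $C$. Given one, define $x$ by $g_v=1-i_v$ on $U$ and $x_v=0$ elsewhere, and direct all other edges toward $U$. By Lemma \ref{lem:top}, $x$ is a top-vector, and (\ref{eq:facet}) is tight at $x$.

View orientations as $0/1$ vectors. The patterns allowed on the edges at $v$ inside $U$ form a full-dimensional set. Indeed, by (E1) and (E2), they form either a simplex or a parity class in a cube of dimension at least three. In particular, every allowed pattern extends to a good orientation.

We claim that the good orientations also form a full-dimensional set. Suppose that a linear function with coefficients $\lambda_e$ is constant on them. For an edge $e=vw$, the two sides of $e$ can be chosen independently once the direction of $e$ is fixed. So the contribution of each side depends only on that direction. Let $\mu_v$ and $\mu_w$ be the changes in these contributions when the coordinate of $e$ goes from $0$ to $1$. Then $\lambda_e+\mu_v+\mu_w=0$. Full-dimensionality at $v$ and at $w$ gives $\lambda_e+\mu_w=0$ and $\lambda_e+\mu_v=0$. So $\lambda_e=0$, which proves the claim. The affine map from orientations of a tree to in-degree vectors has full rank, so our points $x$ span an affine space of dimension $|U|-1$.

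It remains to find, for each internal node $w\notin U$, such a point $x$ with $x+\be_w\in V_T$. If $\deg w\ge4$, then $w$ already has in-degree at least three. If $w$ is binary, reverse the edge $wv$ leading from $w$ toward $U$. If $v\notin U$, it keeps positive in-degree. Otherwise $v\in U\setminus C$ by (E3). We then start from a good orientation with $i_v=0$, in which $v$ has in-degree $2x_v+2$ and can spare an edge.

Thus (\ref{eq:facet}) defines a facet. Its support determines $U$. If $|U|\ge2$, the ends of $U$ have coefficient $1$, so the facet also determines $C$. If $U=\{v\}$, the parity of $\deg v$ determines $C$.
\end{proof}

\section{Generators of the CFN-MC Ideal}

This section is devoted to the following result.

\begin{thm}\label{thm:gb}
For every rooted tree $T$, the ideal $I_T$ has a Gr\"obner basis of quadratic binomials with squarefree initial terms.
\end{thm}

We first construct a normal form at one node. We then glue these normal forms by sorting, as for toric fiber products \cite{Su}. As with the liftable orders of \cite{CS}, the term order penalizes blocked nodes first. All weights below are integer vectors, compared lexicographically, and the weight of a multiset is the sum of the weights of its members. A \emph{fiber} is the set of all multisets with a given cardinality and sum.

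\subsection{A Single Node}

Fix $d\ge2$. A \emph{row} is a pair $p=(c,\xi)\in\{0,1\}^d\times\N$ whose \emph{slack} $s=|c|-2\xi$ is nonnegative. Its \emph{size} is $|c|$, and its $i$th \emph{history} is $(s,|c|,c_1,\dots,c_{i-1})$. The history determines $z_i=c_i+\dots+c_d$. Number the $i$th histories by distinct integers $\pi_i$ so that a lexicographically larger $(z_i,s)$ receives a larger number. Give $p$ the weight
\[
\omega(p)=(s^2,\ |c|^2,\ -\pi_1c_1,\ \dots,\ -\pi_dc_d).
\]
The last $d$ entries encode Ryser's rule for building a $0/1$ matrix with given margins \cite{Ry}.

\begin{definition}
A multiset of rows is \emph{reduced} if no two of its members can be replaced by two rows with the same sum and smaller total weight.
\end{definition}

\begin{lemma}\label{lem:pairs}
Let $p=(c,\xi)$ and $p'=(c',\xi')$ belong to a reduced multiset, with slacks $s$ and $s'$.
\begin{enumerate}
\item[(a)] If $s\ge s'+2$, then $s=s'+2$ and $c=c'$.
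\item[(b)] The sizes $|c|$ and $|c'|$ differ by at most two.
\item[(c)] If $\pi_i(p)>\pi_i(p')$, then $c_i\ge c_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $c$ and $c'$ with their supports.

(a) If $c\not\subseteq c'$, moving an element of $c\setminus c'$ to $c'$ lowers $s^2+s'^2$. So $c\subseteq c'$, and hence $\xi'>\xi$. Moving a unit from $\xi'$ to $\xi$ gives slacks $s-2$ and $s'+2$, which lowers the weight if $s\ge s'+3$. If $s=s'+2$ and $c\ne c'$, also move an element of $c'\setminus c$ to $c$. This makes the slacks equal and lowers the weight.

(b) Suppose that $|c|\ge|c'|+3$. By (a), $|s-s'|\le1$, so $\xi>\xi'$. Move two elements of $c\setminus c'$ and one unit of $\xi$ to $p'$. This preserves the slacks and lowers $|c|^2+|c'|^2$.

(c) Suppose that $c_i=0$ and $c'_i=1$. Since $z_i(p)\ge z_i(p')$, there is $j>i$ with $c_j=1$ and $c'_j=0$. Exchange the entries of the two rows in positions $i$ and $j$. This preserves the first $i$ histories and lowers the total of $-\pi_ic_i$.
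\end{proof}

\begin{prop}\label{prop:rows}
Each fiber contains at most one reduced multiset of rows.
\end{prop}

\begin{proof}
Let the cardinality be $m$. The total slack is constant on the fiber.

\emph{Case 1: some reduced multiset $M$ has two slacks differing by two.} By (a), $M$ contains $p=(c,\xi)$ and $q=(c,\xi+1)$, with slacks $\sigma+1$ and $\sigma-1$, say. Every other member equals $p$ or $q$, or has slack $\sigma$.

Let $p'=(c',\xi')\in M$ have slack $\sigma$. By parity and (b), $|c'|=|c|\pm1$. At the first position $i$ where $c$ and $c'$ differ, (c) places the $1$ in the row of larger size. So the two rows have the same $z_{i+1}$. If there were a next position $j$ where they differ, then $p,p',q$ would have the same $z_j$, giving $\pi_j(p)>\pi_j(p')>\pi_j(q)$. Then $c_j\ge c'_j\ge c_j$, a contradiction. So $c'$ differs from $c$ in exactly one position.

Let $\tau$ be the number of rows of slack $\sigma$ in $M$. For every multiset in the fiber, the Hamming distances from its $0/1$ vectors to $c$ sum to $\tau$. So at least $m-\tau$ rows have vector $c$, and $\sum(s-\sigma)^2\ge m-\tau$. Equality forces $m-\tau$ rows with vector $c$ and slack $\sigma\pm1$, and $\tau$ rows of slack $\sigma$ at distance one from $c$. Such a multiset is determined by its sum. Hence $M$ is the unique minimizer of $\sum s^2$ on the fiber. Any reduced multiset either is of the same kind as $M$ or has slacks differing by at most one. In both cases it minimizes $\sum s^2$, so it equals $M$.

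\emph{Case 2: in every reduced multiset the slacks differ by at most one.} The fiber then determines the multiset of slacks. Size and slack have the same parity, so it also determines the number of odd sizes. By (b), the sizes lie in $\{a-1,a,a+1\}$ for some $a$. They therefore form the unique minimizer of $\sum(|c|-a)^2$, equivalently of $\sum|c|^2$, among multisets of $m$ integers with the given sum and number of odd members. So the sizes are determined, and parity matches them with the slacks.

This determines the multiset of first histories. Given the $i$th histories and the sum of the $i$th entries, (c) assigns the ones to the highest histories. Induction on $i$ determines all rows.
\end{proof}

\subsection{Gluing Along the Tree}

For $x\in V_T$ and $v\in\Int(T)$, let $\lambda_v(x)$ be the row $((\kappa_w(x))_{w\lessdot v},x_v)$. Its slack is $s_v(x)$. List the internal nodes as $v_1,\dots,v_N$, with parents before children, and write $\lambda_i$ for $\lambda_{v_i}$. Fix an injective integer-valued function $\beta$ on finite sequences of rows. Give $x$ the weight
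\[
\Omega(x)=\Big(-\sum_v\kappa_v,\ \omega(\lambda_1),\dots,\omega(\lambda_N),\ \gamma_2,\dots,\gamma_N\Big),
\]
where $\gamma_i=-\beta(\lambda_1,\dots,\lambda_{i-1})\,\beta(\lambda_i)$. Order the monomials in the $r_x$ by degree, then by total weight, and then by any fixed term order.

\begin{proof}[Proof of Theorem \ref{thm:gb}]
We describe two moves. Each replaces a pair $x,y\in V_T$ by a pair $x',y'\in V_T$ with the same sum and smaller weight.

\emph{Move 1.} Suppose that $\lambda_v(x),\lambda_v(y)$ can be replaced by rows $p,q$ with the same sum and smaller weight. The sum of the two slacks is unchanged, and the sum of their squares does not increase. So the number of zero slacks does not increase. We may therefore label $p$ and $q$ so that their slacks are at least $\kappa_v(x)$ and $\kappa_v(y)$, respectively.

Let $x',y'$ agree with $x,y$ outside $T_v$, and take their values at $v$ from $p,q$. For each child $w$ of $v$, the entries of $p,q$ at $w$ are $\kappa_w(x),\kappa_w(y)$ in some order. Distribute the restrictions of $x,y$ to $T_w$ in that order. Then $\lambda_v(x')=p$ and $\lambda_v(y')=q$. No slack outside $T_v$ decreases, so $x',y'\in V_T$ by Lemma \ref{lem:top}. The total of $\kappa$ over the pair does not decrease at any node. If it increases somewhere, the first entry of the weight drops. Otherwise the pair of rows at each node other than $v$ is unchanged, and the weight drops at $v$.

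\emph{Move 2.} Suppose that $\kappa_{v_i}(x)=\kappa_{v_i}(y)$, that $\beta(\lambda_1,\dots,\lambda_{i-1})$ is larger for $x$, and that $\beta(\lambda_i)$ is larger for $y$. Exchange the restrictions of $x$ and $y$ to $T_{v_i}$. This preserves the unordered pair of rows at every node, and it preserves $\lambda_1,\dots,\lambda_{i-1}$ for each of the two vectors. The total of $\gamma_i$ drops, and earlier entries of the weight are unchanged.

Consider a multiset of top-vectors to which no move applies. We show that its fiber determines it. Its rows at each node $v$ form a reduced multiset. Their sum is given by the total of $x_v$ and the totals of $\kappa_w$ for $w\lessdot v$. By Proposition \ref{prop:rows} and induction from the leaves, the multiset of rows at every node is determined.

Now suppose that the multiset of sequences $(\lambda_1,\dots,\lambda_{i-1})$ is determined. Each sequence records $\kappa_{v_i}$, as does each row $\lambda_i$. For each value of $\kappa_{v_i}$, the sequences and the rows are matched in increasing order of $\beta$, since Move 2 does not apply. Induction on $i$ determines the multiset.

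So each fiber has at most one monomial that is not divisible by the initial term $r_xr_y$ of a move binomial $r_xr_y-r_{x'}r_{y'}$. These binomials therefore form a Gr\"obner basis. Finally, no move applies when $x=y$. For Move 1, this is because two distinct rows with sum $2(c,\xi)$ both have vector $c$ and have unequal slacks.
\end{proof}

Since $V_T$ contains $0$ and the unit vectors, we obtain the following from \cite[Corollary 8.9 and Proposition 13.15]{St} and Hochster's theorem that normal affine semigroup rings are Cohen-Macaulay.

\begin{cor}\label{cor:normal}
For every rooted tree, $R_T$ has a regular unimodular flag triangulation. The ring $A_T$ is Koszul, normal and Cohen-Macaulay, and its Hilbert series is the Ehrhart series of $R_T$.
\end{cor}

\section{Ehrhart Function of the CFN-MC Polytope}

Let $h^*_T$ be the numerator of the Ehrhart series of $R_T$, so that $h_T^*(1)$ is the normalized volume. We show that the values found in \cite{CS} are extremal. The first assertion below follows Stanley's method for monotonicity \cite{Sta}.

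\begin{thm}\label{thm:ehrhart}
Contracting an internal edge does not increase any coefficient of $h^*_T$. If $T$ has $n$ leaves, then $R_T$ has at most $F_n$ vertices, with equality exactly when $T$ is binary. Also $h^*_T(1)\le E_{n-1}$, and for $n\ge7$ equality holds exactly when $T$ is binary.
\end{thm}

\begin{proof}
Let $T$ arise from $T'$ by contracting $vw$. The top-vector of a set $S$ in $T$ arises from that in $T'$ by adding the coordinates $x_v$ and $x_w$. So there is a surjection $A_{T'}\to A_T$ that kills the nonzero linear form $\ell=u_0(u_v-u_w)$. In particular $|V_T|<|V_{T'}|$, which gives the statement on vertices.

We may assume that $\K$ is infinite. The rings $A_{T'}/(\ell)$ and $A_T$ are Cohen-Macaulay of the same dimension. Dividing both by a linear system of parameters of the first gives a surjection of graded vector spaces with Hilbert series $h^*_{T'}$ and $h^*_T$. This proves monotonicity and the bound on the volume.

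For strictness it suffices to treat a binary $T'$ with $n\ge7$, which has at least six internal nodes. Either some internal edge is disjoint from $\{v,w\}$, or $v$ and $w$ each have two further internal neighbors. In the first case take the facet of that edge. In the second take the facet with $C=\{v,w\}$, whose right side is $3$. This facet contains neither $\be_v$ nor $\be_w$, so $\ell$ vanishes on its toric divisor. The hyperplane section $\ell=0$ of $X_{T'}$ thus has a component other than $X_T$, and $\deg X_T<\deg X_{T'}$.
\end{proof}

\begin{example}
The trees $(((1,2,3),4),5)$ and $((1,2),(3,4),5)$ have $6$ and $7$ top-vectors, respectively. So for non-binary trees, even the multiset of degrees does not determine the Hilbert series.
\end{example}

\section{Degenerations to the CFN-MC Variety}

From now on $\K=\C$ and $T$ is binary with $n\ge3$ leaves. We use the theorem of \cite[Section 6]{CS} that $A_T$ has the Hilbert function of the caterpillar tree:
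\begin{equation}\label{eq:hilb}
\dim(A_T)_m=N_m:=\#\{\nu\in\N^{n-1}:\nu_i+\nu_{i+1}\le m\text{ for all }i\}.
\end{equation}
In particular $N_1=F_n$.

We say that $Y$ \emph{degenerates} to $X$ if there is a flat family of subschemes of projective space over $\C[[t]]$ whose special fiber is $X$ and whose generic fiber is projectively equivalent to $Y$ over $\C((t))$. Then $X$ lies in the closure of the orbit of $Y$ in the Hilbert scheme. We call $X$ \emph{smoothable} if it lies in the closure of the locus of smooth varieties. Our goals are the next two theorems.

\begin{thm}\label{thm:degen}
The variety $Y_n$ spans a projective space of dimension $F_n-1$, in which it degenerates to $X_T$ for every binary tree $T$ with $n$ leaves.
\end{thm}

\begin{thm}\label{thm:smooth}
For every binary tree $T$ with $n$ leaves, $X_T$ is smoothable if and only if $n$ is odd or $n\le6$.
\end{thm}

Both proofs use the usual criterion for a sagbi degeneration.

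\begin{lemma}\label{lem:sagbi}
Let $g_i\in\C[u][[t]]$ be finitely many elements with reductions $\bar g_i$ modulo $t$. Put $\mathcal A=\C[[t]][u_0g_i]$ and $\bar A=\C[u_0\bar g_i]$. Let $B$ be a standard graded $\C$-algebra with a graded surjection $B\otimes\C((t))\to\mathcal A[1/t]$. If $\dim B_m\le\dim\bar A_m$ for all $m$, then equality holds and $\Proj B$ degenerates to $\Proj\bar A$.
\end{lemma}

\begin{proof}
Each $\mathcal A_m$ is finitely generated and torsion-free, so it is free of rank at most $\dim B_m$. Also $\mathcal A/t\mathcal A$ surjects onto $\bar A$. Both surjections are therefore isomorphisms.
\end{proof}

\subsection{Hankel Minors}

Let $H=(a_{i+j})$, with $0\le i<\lfloor n/2\rfloor$ and $0\le j<\lceil n/2\rceil$, be the Hankel matrix in the variables $a_0,\dots,a_{n-2}$. Let $M$ be the span of its minors of all sizes, including $1$. The homogeneous coordinate ring of $Y_n$ is $B=\C[u_0M]$.

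Put $\partial_i=\partial/\partial a_i$ and $\partial(\zeta)=\sum_i\zeta^i\partial_i$. Let $W_m$ be the space of polynomials killed by $\partial(\zeta)^{m+1}$ for all $\zeta\in\C$. The bound on $\dim W_m$ below is the spanning argument familiar from the principal subspaces of Feigin and Stoyanovsky \cite{FS}.

\begin{lemma}\label{lem:hankel}
We have $M=W_1$, $\dim M=F_n$ and $\dim B_m\le N_m$.
\end{lemma}

\begin{proof}
Moving $a$ in the direction $(1,\zeta,\dots,\zeta^{n-2})$ adds a matrix of rank one to $H$, so every minor is affine-linear in that direction. Hence $M\subseteq W_1$ and $B_m\subseteq u_0^mW_m$.

Let $J\subseteq\C[\partial_0,\dots,\partial_{n-2}]$ be generated by the coefficients of $\partial(\zeta)^{m+1}$ as a polynomial in $\zeta$. Then $W_m$ embeds in the dual of $\C[\partial]/J$. The coefficient of $\zeta^j$ involves exactly the monomials $\partial^\nu$ of degree $m+1$ with $\sum i\nu_i=j$. Among these, the one of the form $\partial_i^k\partial_{i+1}^{m+1-k}$ uniquely minimizes $\sum i^2\nu_i$. So all monomials of this form lie in one initial ideal of $J$, and $\dim W_m\le N_m$.

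Finally, let $i_1<\dots<i_k$ have gaps of at least two. The minor with rows $\lfloor i_l/2\rfloor$ and columns $\lceil i_l/2\rceil$ has lexicographic initial term $a_{i_1}\cdots a_{i_k}$. Thus $\dim M\ge N_1$.
\end{proof}

The next proof chooses points on a line whose $t$-adic distances follow the tree. This idea, and determinants of the kind used here, come from the treatment of the model without a clock in \cite{SX}.

\begin{proof}[Proof of Theorem \ref{thm:degen}]
Name the children of each internal node left and right, and let $\delta(v)$ be the distance from $v$ to the root. For a leaf $i$, let $Q_i$ be the set of nodes whose right subtree contains $i$. Put
\[
z_i=\sum_{v\in Q_i}t^{2\delta(v)},\qquad P(z)=\prod_i(z-z_i),\qquad P_i=\frac{P}{z-z_i}.
\]
The $z_i$ are distinct. Let $i_0$ be the leftmost leaf. The $P_i-P_{i_0}$ with $i\ne i_0$ form a basis of the polynomials of degree at most $n-2$ over $\C((t))$. Let $\varphi$ be the linear map sending $z^j$ to $a_j$, and put $f_i=\varphi(P_i-P_{i_0})$. Define linear forms $u_v$ in the $a_j$ by
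\[
f_i=\sum_{v\in Q_i}t^{\delta(v)}u_v .
\]
This system is triangular when $v$ is paired with the leftmost leaf of its right subtree. So the $u_v$ are well defined and are coordinates over $\C((t))$.

If $v$ is the most recent common ancestor of distinct leaves $i$ and $j$, then
\begin{equation}\label{eq:loewner}
L_{ij}:=\varphi\Big(\frac{P}{(z-z_i)(z-z_j)}\Big)=\frac{f_i-f_j}{z_i-z_j}=t^{-\delta(v)}\big(u_v+O(t)\big).
\end{equation}
Let $x\in V_T$ be the top-vector of $S$. The parent edges of the nodes with $\epsilon_v=1$ form disjoint paths, joining pairs $(i_1,j_1),\dots,(i_k,j_k)$ of leaves in $S$. Their highest nodes are those with $x_v=1$. Put $D_x=\det(L_{i_pj_q})_{p,q}$.

For general $\zeta$, moving $a$ in the direction $(1,\zeta,\dots,\zeta^{n-2})$ changes this matrix by a multiple of $\big(P(\zeta)/((\zeta-z_{i_p})(\zeta-z_{j_q}))\big)_{p,q}$, which has rank one. By Lemma \ref{lem:hankel}, $D_x\in M\otimes\C((t))$.

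Each term of $D_x$ corresponds to a perfect matching of $S$. By (\ref{eq:loewner}), its order of pole in $t$ is
\[
\sum_w\#\{\text{pairs contained in }T_w\}\ \le\ \sum_w\big\lfloor|S\cap T_w|/2\big\rfloor=:\mu,
\]
where $w$ runs over the internal nodes other than the root. Equality means that at most one pair leaves each $T_w$, that is, the paths of the matching are edge-disjoint. In a binary tree only the matching $(i_p,j_p)$ has this property. Hence
\[
g_x:=t^\mu D_x=u^x+O(t).
\]
The $F_n$ elements $g_x$ are independent, so they form a basis of $M\otimes\C((t))$. Lemma \ref{lem:sagbi} now applies with $\bar A=A_T$, by (\ref{eq:hilb}) and Lemma \ref{lem:hankel}.
\end{proof}

In particular, $Y_n$ has Hilbert function $N_m$ and degree $E_{n-1}$.

\subsection{Smoothings}

\begin{prop}\label{prop:Y}
The variety $Y_n$ is smooth if $n$ is odd or $n=4$, and it is smoothable if $n=6$. It is not smoothable if $n\ge8$ is even.
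\end{prop}

\begin{proof}
Let $n=2k+1$, and let $p_0,\dots,p_{k-1},q_0,\dots,q_k$ be the coordinates of $\C^n$. Consider the skew forms $\sum_{i<k}p_i\wedge q_i$ and $\sum_{i<k}p_i\wedge q_{i+1}$. For a $k\times(k+1)$ matrix $H$, the row space of $(\mathrm{Id}\mid H)$ is isotropic for both exactly when the first $k$ columns and the last $k$ columns of $H$ form symmetric matrices. This says that $H$ is Hankel. The two forms are the Kronecker normal form of a general pencil. By Bertini's theorem and adjunction, their common isotropic $k$-planes form a smooth Fano variety; see \cite[Lemma 2.9]{Ku}. As the closure of an open subset of it, $Y_n$ is smooth.

The variety $Y_4$ is the Lagrangian Grassmannian $\mathrm{LG}(2,4)$. The variety $Y_6$ is a divisor in $\mathrm{LG}(3,6)$ contained in a hyperplane. Since the hyperplane class generates the Picard group, $Y_6$ is a hyperplane section. It is smoothable by Bertini's theorem.

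Let $n=2k\ge8$. In the chart of the Grassmannian given by the last $k$ columns, $Y_n$ is the closure of the set of inverses of invertible Hankel matrices. We recall the classical description of these inverses \cite{La}. For polynomials $f,g$ of degree at most $k$, let $Z$ be the coefficient matrix of
\[
\frac{f(y)g(z)-f(z)g(y)}{y-z}.
\]
The map $f\wedge g\mapsto Z$ extends to a linear isomorphism from $\bigwedge^2\C^{k+1}$ to the symmetric $k\times k$ matrices. Take $f,g$ general, and let $V=(\zeta_i^j)$ be the Vandermonde matrix of the roots of $g$. Then $\Lambda=VZV^{\mathsf T}$ is diagonal and invertible, so $Z^{-1}=V^{\mathsf T}\Lambda^{-1}V$ is Hankel. The chart of $Y_n$ therefore contains the affine cone over $\Gr(2,k+1)$. They are equal, since both are irreducible of dimension $2k-1$.

By Svanes \cite{Sv}, the Pl\"ucker cone over $\Gr(2,k+1)$ is rigid for $k\ge4$. So its isolated singularity persists in every small deformation of $Y_n$.
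\end{proof}

This does not yet prove Theorem \ref{thm:smooth}, because $X_T$ could have a smoothing in another component of the Hilbert scheme. To exclude this, we show that the smooth fibers of any smoothing of $X_T$ degenerate to $Y_n$.

Let $\mathcal X\to\Delta$ be a flat family in $\PP^{F_n-1}$ over a disc, with $X_0=X_T$ and with $X_t$ smooth for $t\ne0$. The toric variety $X_T$ is projectively normal, and $H^i(X_T,\mathcal O(m))=0$ for $i>0$ and $m\ge0$. After shrinking $\Delta$, every $X_t$ is therefore connected and has Hilbert function $N_m$.

\begin{lemma}\label{lem:lines}
For some $t\ne0$ and all $y$ in a nonempty open subset of $X_t$, the lines in $X_t$ through $y$ form a rational normal curve in $\PP(T_yX_t)=\PP^{n-2}$.
\end{lemma}

\begin{proof}
Let $\mathcal S\subseteq\mathcal X$ be the smooth locus of the map to $\Delta$. Let $\mathcal L\to\mathcal S$ be the relative Hilbert scheme whose fiber $\mathcal L_y\subseteq\PP(T_yX_t)$ parametrizes the lines in $X_t$ through $y$. A line in the smooth locus of $X_t$ is \emph{free} if its normal bundle is globally generated. We use two standard facts \cite[II.1.7 and II.3.11]{Ko}: the map $\mathcal L\to\mathcal S$ is smooth at free lines, and all lines through a general point of a smooth complex projective variety are free.

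The chart $r_0\ne0$ of $X_T$ is the affine space with coordinates $u_v$. Let $o$ be its origin. If $v$ and $w$ are distinct and not adjacent, then $\be_v+\be_w\in V_T$, and $r_{\be_v+\be_w}-r_{\be_v}r_{\be_w}$ vanishes on the chart. The homogeneous parts of this equation vanish on $\mathcal L_o$. So $\mathcal L_o$ is a subscheme of the scheme $\Gamma$ defined by these products $u_vu_w$. This $\Gamma$ is the reduced union of $n-2$ coordinate lines, one for each internal edge. It is connected and spans $\PP^{n-2}$.

Conversely, let $vw$ be an internal edge. Since $x_v+x_w\le1$ on $V_T$, a general line through $o$ in the $(u_v,u_w)$-plane closes up to a projective line $\ell\subseteq X_T$. Translations of $u$ preserve the span of the monomials $u^x$ with $x\in V_T$, so they extend to projective automorphisms of $X_T$. After translating $o$ to $(1,\dots,1)$, the point at infinity of $\ell$ lies in the torus orbit of the facet $x_v+x_w=1$. By normality, $X_T$ is smooth along this orbit. Thus $\ell$ lies in the smooth locus. Translations generate its normal bundle at $o$, so $\ell$ is free. Hence $\mathcal L\to\mathcal S$ is smooth on a dense subset of $\Gamma$.

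Choose a section $y_t$ of $\mathcal S\to\Delta$ with $y_0=o$ such that all lines through $y_t$ are free for small $t\ne0$. The flat limit of $\mathcal L_{y_t}$ is a subscheme of $\Gamma$ containing a dense subset, so it is $\Gamma$. For small $t\ne0$, the scheme $\mathcal L_{y_t}$ is therefore a connected nondegenerate curve of degree $n-2$ in $\PP^{n-2}$. It is smooth, so it is a rational normal curve. The same holds near $y_t$, where $\mathcal L\to\mathcal S$ is smooth and proper.
\end{proof}

The last step passes from a variety to its fundamental forms at a general point, as in the work of Fu and Hwang on Euler-symmetric varieties \cite{FH}.

\begin{prop}\label{prop:back}
The smooth variety $X_t$ of Lemma \ref{lem:lines} degenerates to $Y_n$.
\end{prop}

\begin{proof}
Write $Y=X_t$. On a small open subset of $Y$, choose a holomorphic frame $\theta_0,\dots,\theta_{n-2}$ such that $\theta(\zeta)=\sum\zeta^i\theta_i$ is tangent to a line in $Y$, at every point and for every $\zeta$. Let $E$ be the space of restrictions of the affine-linear functions on an ambient affine chart. Then $\dim E=F_n$.

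The second fundamental form of $Y$ vanishes in the direction of any line in $Y$. So for each $\zeta$ there is a vector field $\eta(\zeta)$ with
\[
\theta(\zeta)^2f=\eta(\zeta)f\qquad\text{for all }f\in E .
\]
Choose local coordinates $a_i$ centered at a point $y$, with $\theta_i=\partial_i$ at $y$. Let $f\in E$ vanish to order $j$ at $y$, with lowest form $\bar f$. The terms of degree $j-2$ in the equation give $\partial(\zeta)^2\bar f=0$. Hence $\bar f\in W_1=M$.

Choose a basis $f_i$ of $E$, with orders $j_i$, whose lowest forms are independent. These forms are a basis of $M$, since $\dim M=F_n$. With $t$ now a formal variable, put $g_i=t^{-j_i}f_i(ta)\in\C[a][[t]]$. The elements $t^{j_i}g_i$ satisfy the equations of $Y$, and the reductions $\bar f_i$ generate the coordinate ring of $Y_n$. Both varieties have Hilbert function $N_m$, so Lemma \ref{lem:sagbi} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
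If $Y_n$ is smoothable, then so is $X_T$, by Theorem \ref{thm:degen}. If $X_T$ is smoothable, then so is $Y_n$, by Proposition \ref{prop:back}. Now apply Proposition \ref{prop:Y}.
\end{proof}

\end{document}
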